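\documentclass[reqno,11pt,oneside]{amsbook}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{para}[thm]{}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\numberwithin{section}{chapter}

\newcommand{\FX}{\mathfrak X}
\newcommand{\FY}{\mathfrak Y}
\newcommand{\FU}{\mathfrak U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\BA}{\mathbb A}
\newcommand{\BD}{\mathbb D}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\newcommand{\om}{\widehat{\Omega}^1}
\newcommand{\hd}{\widehat d}
\newcommand{\xto}{\xrightarrow}
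\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\frontmatter
\title{\'Etale Noether normalization of smooth formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso, Jerem\'{\i}as and P\'erez proved that a smooth morphism of noetherian formal schemes is, near each point, the composite of a completion, an adic \'etale morphism and the projection of an affine space. We prove a global and \emph{finite} form of this theorem in characteristic zero. Over a field it says that a smooth affine formal scheme of dimension $n$, with free module of differentials and underlying space of dimension $d<n$, has a pseudo finite \'etale morphism to $\BA^n$. If $n>2d$, it is the completion of $\BA^n$ along a closed subscheme. Both results hold over an affine noetherian base, under bounds that involve the dimension of the base. It follows that an affine scheme of finite type and dimension $d$ over a field of characteristic zero has a finite unramified morphism to $\BA^n$, for $n>d$, exactly when its module of differentials has $n$ generators.
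\end{abstract}

\maketitle

\chapter*{Introduction}

\section*{Background and aim}

A morphism $f\colon\FX\to\FY$ of locally noetherian formal schemes is \emph{smooth} if it is formally smooth and of pseudo finite type. It need not be adic. The structure theorem of Alonso, Jerem\'{\i}as and P\'erez (\cite[Ch.~3, Theorem 5.3]{AJP}, see also \cite[\S7]{AJP2}) factors $f$ locally as a completion followed by an adic smooth morphism. More precisely, their proof gives each point a neighborhood $\FU$ on which $f$ is a composite
\[
\FU\xto{\ \kappa\ }\FX'\xto{\ h\ }\BA^n_{\FY}\xto{\ p\ }\FY ,\tag{$*$}
\]
where $\kappa$ is a completion, $h$ is adic \'etale and $p$ is the projection.

Three questions remain. Can one take $\FU=\FX$? The map $h\circ\kappa$ is quasi-finite on the underlying schemes; can it be made finite, as in Noether normalization? Can the factor $h$ be removed? For ordinary varieties in characteristic zero there is little to hope for, since affine space has no nontrivial geometric \'etale coverings. We show that non adic morphisms behave quite differently.

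For $y\in f(\FX)$ let $d(y)$ be the dimension of the topological space $f^{-1}(y)$, and put
\[
d=\sup_y d(y),\qquad
\delta=\sup_y\bigl(\dim\overline{\{y\}}+d(y)\bigr),\qquad
\delta_2=\sup_y\bigl(\dim\overline{\{y\}}+2d(y)\bigr).
\]
If $f$ is smooth of relative dimension $n$, the condition $d<n$ means that no fiber has a connected component which is an ordinary scheme.

\begin{mainthm}
Let $f\colon\FX\to\FY$ be a smooth morphism of relative dimension $n$ between affine noetherian formal schemes over $\QQ$, with $d<n$. A factorization $(*)$ with $\FU=\FX$ exists if and only if $\om_{\FX/\FY}$ is free. In that case:
\begin{itemize}
\item if $\delta\le n$, it can be chosen with $h\circ\kappa$ pseudo finite;
\item if $\delta_2<n$, it can be chosen with $h$ the identity.
\end{itemize}
\end{mainthm}

This is contained in Theorem \ref{main}, and the last two assertions are the point of this work. The condition $\delta\le n$ is automatic when the underlying space of $\FY$ has dimension at most one, for instance over a field or a complete local ring.

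The theorem also has consequences for ordinary schemes. Let $X$ be affine, of finite type and of dimension $d$ over a field of characteristic zero. If $X$ is smooth, general projection gives a finite unramified map to $\BA^{2d}$. In general, Kaliman \cite{Ka} and Srinivas \cite{Sr} embed $X$ in $\BA^n$ for $n\ge\max(2d+1,\dim TX)$, where $TX$ is the total Zariski tangent space. Bloch, Murthy and Szpiro \cite{BMS} found obstructions to embedding in $\BA^{2d}$. Corollary \ref{ordinary} decides the existence of a finite unramified map to $\BA^n$ for every $n>d$, and of a closed immersion for every $n>2d$. For example, a smooth affine variety with trivial tangent bundle is the normalization of a hypersurface, with unramified normalization map. For comparison, the proper immersion theorem for arbitrary Stein manifolds has target dimension $[(3d+1)/2]$; see \cite{EG}, \cite{Sch} and the survey \cite{Fo}.

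\section*{Outline and sources}

Chapter 1 constructs global \'etale coordinates, which we call charts. It adapts known methods. The existence of a smooth model is a lifting argument in the manner of Elkik \cite{El}; for algebraization in the adic case see also \cite{GZ}. We then replace the members of a basis of differentials by exact forms, one at a time. This is the method of Gromov and Eliashberg for Stein manifolds (\cite{GE}, \cite[2.1.5]{Gr}). The differential equation at each step is solved by integration by parts, an idea found in \cite[2.3.8]{Gr} and \cite{Ko}. This construction gives no control at infinity.

Chapter 2 makes a chart finite. In characteristic $p$ one does this by adding $p$-th powers to the coordinates, as in the work of Kedlaya \cite{Ke} and Achinger \cite{Ac}. Our substitute is a primitive $\int_0^u\psi(T)\,dT$ of an equation $\psi(u)=0$ over the remaining coordinates. The functions available change whenever a coordinate changes. We therefore argue by induction on the fibers of one coordinate, and work with sets of charts that are stable under such modifications up to a unit. We also use Nagata's substitution and a form of Suslin's monic polynomial lemma \cite[III.3]{La}.

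Chapter 3 deduces the structure theorem and tests its hypotheses. The result fails in every positive characteristic, and it fails for $d=n$. The bound on $\delta_2$ is the best possible for every $n\geq 1$. We prove that the bound on $\delta$ is the best possible only for $n=1$.

\section*{Conventions}

We use the terminology of \cite{AJP}. Throughout,
\[f\colon\FX=\spf A\longrightarrow\FY=\spf B\]
is a smooth morphism of affine noetherian formal schemes of relative dimension $n$, that is, $\om_{A/B}$ has constant rank $n$. We fix ideals of definition $K\subset B$ and $J\subset A$ with $KA\subset J$, and put
\[B_0=B/K,\quad C=A/J,\quad Y_0=\spec B_0,\quad X_0=\spec C.\]
Thus $C$ is a $B_0$-algebra of finite type. A $\FY$-morphism $\FX\to\BA^n_\FY$ is \emph{pseudo finite} if $X_0\to\BA^n_{Y_0}$ is finite.

\mainmatter

\chapter{Global \'etale coordinates}

We first realize $A$ as a completion of a smooth $B$-algebra. This lets us construct coordinates by general position arguments on schemes of finite type over $\QQ$.

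\section{Smooth models}

In this section the characteristic is arbitrary.

\begin{para}\label{facts}
We use the following results of \cite{AJP}.
\begin{enumerate}
\item The module $\om_{A/B}$ is finite projective, and the sequence
$J/J^2\to\om_{A/B}\otimes_AC\to\Omega^1_{C/B}\to0$ is exact (Ch.~2, Propositions 5.5 and 3.4).
\item A $\FY$-morphism between smooth $\FY$-formal schemes is \'etale if and only if it induces an isomorphism on the modules $\om$ (Ch.~2, Corollary 5.10).
\item A morphism is a completion if and only if it is \'etale and induces a closed immersion modulo compatible ideals of definition (Ch.~3, Theorem 4.4).
\end{enumerate}
\end{para}

\begin{lem}\label{thick}
Let $\Lambda$ be a noetherian ring and $G$ a $\Lambda$-algebra of finite type. Let $\pi\colon E\to\Omega^1_{G/\Lambda}$ be a surjection, with $E$ projective of rank $n$. There are a smooth $\Lambda$-algebra $S$ of relative dimension $n$, a surjection $S\to G$, and an isomorphism $\Omega^1_{S/\Lambda}\otimes_SG\cong E$ compatible with the maps to $\Omega^1_{G/\Lambda}$.
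\end{lem}

\begin{proof}
Write $G=P/I$ with $P$ a polynomial algebra. Lift $\Omega^1_{P/\Lambda}\otimes G\to\Omega^1_{G/\Lambda}$ to a map $\sigma\colon\Omega^1_{P/\Lambda}\otimes G\to E$. Add variables that map to $0$ in $G$, and let $\sigma$ send their differentials to generators of $\ker\pi$. Now $\sigma$ is surjective, so $Q=\ker\sigma$ is finite projective.

A finite projective $P/I$-module lifts to a finite projective module over some \'etale $P$-algebra $P'$ with $P'/IP'=P/I$ \cite[Tag 07M5]{St}. Replacing $P$ by $P'$, let $\widetilde Q$ be a lift of $Q$. The module $Q$ lies in the image of the linear map $d\colon I\to\Omega^1_{P/\Lambda}\otimes G$. Hence $\widetilde Q\to Q$ lifts to a map $\phi\colon\widetilde Q\to I$.

Put $S=P/\phi(\widetilde Q)$. Then $\Omega^1_{S/\Lambda}\otimes G=E$, and the Jacobian criterion shows that $S$ is smooth of relative dimension $n$ along $V(I)$. It becomes so everywhere after inverting an element of $1+I$.
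\end{proof}

\begin{prop}\label{model}
There are a smooth $B$-algebra $S$ of relative dimension $n$ and an ideal $I\subset S$, with $S/I=C$, such that $A$ is the $I$-adic completion of $S$. Hence $f$ is a completion followed by an adic smooth morphism of relative dimension $n$.
\end{prop}

\begin{proof}
Apply Lemma \ref{thick} to $B\to C$ and $E=\om_{A/B}\otimes C$. By smoothness, $S\to C$ lifts to $\phi\colon S\to A/J^2$. The induced map $E=\Omega^1_{S/B}\otimes C\to E$ differs from the identity by a map into the image of $J/J^2$. Lift this difference to a map $E\to J/J^2$, and correct $\phi$ by the corresponding derivation. The induced map is now the identity.

Lift $\phi$ to $S\to A$, and let $\FX'$ be the formal spectrum of the $K$-adic completion of $S$. The morphism $\FX\to\FX'$ induces an isomorphism on differentials, because it does so modulo $J$ and both modules are finite projective. By \ref{facts} it is \'etale, and it is the completion along $X_0$.
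\end{proof}

\section{Existence of charts}

From here to the end of Chapter 2, $B$ contains $\QQ$ and $n\ge1$.

\begin{defn}
A \emph{chart} of $f$ is a tuple $t=(t_1,\dots,t_n)\in A^n$ such that $\hd t_1,\dots,\hd t_n$ is a basis of $\om_{A/B}$. By \ref{facts}, charts correspond to \'etale $\FY$-morphisms $\FX\to\BA^n_\FY$. The map $X_0\to\BA^n_{Y_0}$ given by a chart is unramified, hence quasi-finite.
\end{defn}

\begin{lem}\label{parts}
Let $V$ be a derivation of a ring $S$ and $I$ an ideal. Let $\fd$ be the ideal generated by the elements $V^kh$, for $h\in I$ and $k\ge0$. Then
\[V(\fd)\subset\fd\subset V(S)+I.\]
If $\fd=S$, there is an operator $M=\sum_i m_iV^i$, with $m_i\in S$, such that $V(Mw)\equiv w \pmod I$ for all $w\in S$.
\end{lem}

\begin{proof}
The first inclusion is clear. The second follows from
\[
w\,V^kh=V\Bigl(\sum_{i<k}(-1)^i\,V^iw\cdot V^{k-1-i}h\Bigr)+(-1)^kh\,V^kw .
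\]
If $1=\sum_l s_lV^{k_l}h_l$, apply this identity to each $(ws_l)V^{k_l}h_l$ and add.
\end{proof}

The next lemma is the usual argument, from singularity theory, that a condition of infinite codimension on jets can be avoided.

\begin{lem}\label{generic}
Let $Z$ be a closed subscheme of $\spec\QQ[y]$, where $y=(y_1,\dots,y_N)$. Let $\mathcal P$ be a set of polynomials over $\QQ$ in $y$, in unknown functions $a_1,\dots,a_m$ and in their partial derivatives. Suppose that for each $x\in Z(\Qb)$ the set
\[\{a\in\Qb[[y-x]]^m : P(a)(x)\neq0\text{ for some }P\in\mathcal P\}\]
is dense for the adic topology. Then there is $a\in\QQ[y]^m$ such that the functions $P(a)$, $P\in\mathcal P$, have no common zero on $Z$.
\end{lem}

\begin{proof}
Work over $\Qb$. Let $H_j$ be the affine space of $m$-tuples of polynomials of degree at most $j$. Let $Z_j\subset Z\times H_j$ be the closed set of pairs $(x,v)$ such that $P(v(y-x))(x)=0$ for all $P\in\mathcal P$ of order at most $j$.

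For $j'\ge j$, the set $Z_{j'}$ lies in the inverse image of $Z_j$ under truncation. The irreducible components of this inverse image are the inverse images of those of $Z_j$. By the density hypothesis, none of them lies in $Z_{j'}$ when $j'$ is large. So, unless $Z_j$ is empty,
\[\dim Z_{j'}-\dim H_{j'}<\dim Z_j-\dim H_j\]
for large $j'$. Therefore $\dim Z_j<\dim H_j$ for some $j$. The map $Z_j\to H_j$ given by $(x,v)\mapsto v(y-x)$ is then not dominant. Any rational point outside its image will do.
\end{proof}

\begin{prop}\label{charts}
If $d<n$ and $\om_{A/B}$ is free, then $f$ has a chart.
\end{prop}

\begin{proof}
By Proposition \ref{model} it suffices to prove the following statement.

\emph{Let $S$ be a smooth $B$-algebra of relative dimension $n$ and $I$ an ideal. Suppose that $\Omega^1_{S/B}\otimes S/I$ is free and that the fibers of $Z=V(I)\to\spec B$ have dimension less than $n$. Then $\Omega^1_{S/B}\otimes S/I$ has a basis $dt_1,\dots,dt_n$ with $t_i\in S$.}

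The data descend to a finitely generated $\QQ$-subalgebra of $B$. So does the condition on the fibers: the set of points where it fails is closed, commutes with base change, and is empty in the limit. We thus assume that $B$ is of finite type over $\QQ$, and use induction on $n$.

The conclusion depends only on $S/I^2$, so we may invert elements of $1+I$. In particular we may assume that $\Omega^1_{S/B}$ has a basis $\omega_1,\dots,\omega_n$. Let $V_1,\dots,V_n$ be the dual derivations.

For $x\in Z(\Qb)$ let $\CO_x\cong\Qb[[z_1,\dots,z_n]]$ be the completed local ring at $x$ of the geometric fiber of $\spec S\to\spec B$. By hypothesis some $h_x\in I$ is nonzero in $\CO_x$. Present $S$ as a quotient of $\QQ[y]$ and lift the $V_i$ to $\QQ[y]$. We will apply Lemma \ref{generic} to expressions built from the $V_i$, elements of $S$ and the unknowns. Their values at $x$ depend only on the images of the unknowns under the surjection $\Qb[[y-x]]\to\CO_x$. It is therefore enough to check density in $\CO_x$.

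We use two facts about power series. First, a derivation that does not vanish at the origin is a partial derivative in suitable formal coordinates. Second, for $i\ne j$, a nonzero series is divisible by $z_i-z_j^e$ for only finitely many $e$, since these are pairwise non associated prime elements.

\emph{Step 1. There is a derivation $V=V_n+\sum_{i<n}a_iV_i$, with $a_i\in S$, such that the $V^kh$, for $h\in I$ and $k\ge0$, generate the unit ideal.}

Fix $x$, elements $a_i\in\CO_x$ and an integer $l\geq1$. Choose coordinates with $V=\partial/\partial z_1$. By the second fact, used $n-1$ times, there are $e_2,\dots,e_n>l$ with $h_x(z_1,z_1^{e_2},\dots,z_1^{e_n})\ne0$. Put
\[
V'=\frac{\partial}{\partial z_1}+\sum_{i\ge2}e_iz_1^{e_i-1}\frac{\partial}{\partial z_i},
\qquad V''=\frac{V'}{\omega_n(V')}.
\]
Then $V''=V_n+\sum_{i<n}a_i''V_i$ with $a_i''\equiv a_i$ modulo $(z_1,\dots,z_n)^l$. Moreover $V''$ is tangent to the curve $z_i=z_1^{e_i}$, where it induces a unit multiple of $d/dz_1$. Hence $(V'')^kh_x$ is nonzero at $x$ for some $k$. Lemma \ref{generic} gives Step 1.

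Let $M$ be the operator of Lemma \ref{parts} for $V$. For $a\in S$ put
\[t(a)=M(1)+a-M(Va).\]
Then $V(t(a))\equiv1\pmod I$. If $n=1$, the element $t_1=t(0)$ proves the statement. Assume $n\ge2$.

\emph{Step 2. There is $a\in S$ such that the fibers of $t(a)\colon Z\to\BA^1_B$ have dimension less than $n-1$.}

Write $t=t(a)$ and $W_i=(Vt)V_i-(V_it)V$ for $i<n$. These derivations kill $t$, and they induce a basis of the derivations of the power series ring $\CO_x/(t-t(x))$. So $I$ is nonzero in this ring if and only if some $W_{i_1}\cdots W_{i_k}h$, with $h\in I$, is nonzero at $x$. If this holds for every $x$, the fibers have the required dimension.

We apply Lemma \ref{generic} to these expressions. Given $a\in\CO_x$, choose coordinates such that $V$ kills $z_1,\dots,z_{n-1}$ and $z_n=t-t(x)$. Then $t(a-z_1^e)=t-z_1^e$, and $h_x\notin(z_n-z_1^e)$ for all large $e$. This is the required density.

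Finally take $t_n=t(a)$ as in Step 2 and invert $Vt_n$. The forms $dt_n$ and $\omega_i-a_i\omega_n$, for $i<n$, are a basis of $\Omega^1_{S/B}$. So $T\mapsto t_n$ makes $S$ a smooth $B[T]$-algebra whose module of differentials is free of rank $n-1$. The induction hypothesis provides $t_1,\dots,t_{n-1}$.
\end{proof}

\chapter{Finite charts}

We now modify a chart, one entry at a time, until it becomes finite. The first section describes the modifications. The second shows how to pass from a principal open subset of the base and its complement to the whole base. The third contains the induction and the removal of double points.

\section{Flexible sets of charts}

\begin{para}\label{moves}
Let $t$ be a chart and let $\partial_1,\dots,\partial_n$ be the derivations of $A$ dual to the $\hd t_i$. Put
\[R_i(t)=\{r\in A:\partial_ir\in J\}.\]
This is a $B$-subalgebra of $A$ containing $t_j$ for $j\ne i$. Adding an element $r\in R_i(t)$ to $t_i$ gives a new chart, because the Jacobian determinant $1+\partial_ir$ is a unit.
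\end{para}

\begin{defn}
A \emph{piece} of the base is a localization $D$ of a quotient of $B_0$. Write $C_D=C\otimes_{B_0}D$. A chart $t$ is called
\begin{itemize}
\item \emph{finite over $D$} if $C_D$ is finite over $D[t_1,\dots,t_n]$;
\item \emph{$i$-finite over $D$} if $C_D$ is finite over $D[t_j:j\ne i]$;
\item \emph{normalized over $D$} if it is $i$-finite over $D$ for every $i$.
\end{itemize}
A nonempty set $\CU$ of charts is \emph{flexible over $D$} if it has the following property. For each $t\in\CU$, each $i$ and each $r\in R_i(t)$, there are $t'\in\CU$ and $\lambda\in D^\times$ such that
\[t'_j=t_j\ \text{ in }A\quad(j\ne i),\qquad t'_i=t_i+\lambda r\ \text{ in }C_D.\]
We say that $t'$ is obtained by \emph{moving $t_i$ along $r$}. We have no control over the unit $\lambda$.
\end{defn}

The set of all charts, if nonempty, is flexible over every piece. A set that is flexible over $D$ is flexible over every localization of a quotient of $D$. A chart that is normalized over $\Sigma^{-1}D$ is normalized over $D_b$ for some $b\in\Sigma$, since only finitely many equations of integral dependence are involved.

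\begin{lem}\label{exchange}
Let $t$ be a chart that is $i$-finite over $D$. For all large $N$ the following holds. If $t'$ is a chart with $t'_j=t_j$ for $j\neq i$, and $t'_i=t_i+\lambda\sum_{j\ne i}t_j^N$ in $C_D$ for some $\lambda\in D^\times$, then $t'$ is normalized over $D$.
\end{lem}

\begin{proof}
Choose $G\in D[T_1,\dots,T_n]$, monic of degree $m\ge1$ in $T_i$, with $G(t)=0$ in $C_D$. Let $N>\deg G$, and substitute $T_i-\lambda\sum_{j\ne i}T_j^N$ for $T_i$ in $G$. The result vanishes at $t'$, and its leading coefficient in each $T_j$, $j\ne i$, is the unit $(-\lambda)^m$. So each entry of $t'$ is integral over the others. Since $t'$ is finite over $D$, it is normalized.
\end{proof}

\begin{para}\label{delta}
Let $Z$ be a scheme of finite type over a piece $D$. For $z\in Z$ lying over $\fp\in\spec D$ put
\[\delta_D(z)=\dim(D/\fp)+\trdeg_{k(\fp)}k(z).\]
Let $\delta_D(Z)$ be the supremum of these numbers, with $\delta_D(\varnothing)=-\infty$. A $D$-morphism does not increase $\delta_D(z)$. If $\delta_D(z)$ is finite and $z'\ne z$ is a specialization of $z$, then
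\[\delta_D(z')\le\delta_D(z)-1.\]
Indeed, if $z'$ lies over $\fp'$, the dimension inequality \cite[Theorem 15.5]{Ma} gives
\[1+\trdeg_{k(\fp')}k(z')\le\operatorname{ht}(\fp'/\fp)+\trdeg_{k(\fp)}k(z),\]
and $\operatorname{ht}(\fp'/\fp)+\dim(D/\fp')\le\dim(D/\fp)$.

We abbreviate $\delta(D)=\delta_D(\spec C_D)$. The numbers of the Introduction are $\delta=\delta(B_0)$ and $\delta_2=\delta_{B_0}(X_0\times_{Y_0}X_0)$.
\end{para}

\begin{lem}\label{nagata}
Suppose that $\delta(D)<n$. Let $\CU$ be flexible over $D$ and let $t\in\CU$.
\begin{enumerate}
\item There is $t'\in\CU$ such that, in $C_D$, we have $D[t']=D[t]$ and $t'_1$ is integral over $D[t'_2,\dots,t'_n]$.
\item If $t$ is finite over $D$, then $\CU$ contains a chart normalized over $D$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that an ideal $I\subset D[T_1,\dots,T_m]$ with $\delta_D(V(I))<m$ contains a polynomial with leading coefficient $1$ for the lexicographic order $T_m>\dots>T_1$. For $m=0$ the set $V(I)$ is empty and the claim is clear. For $m>0$ let $L\subset D[T_1,\dots,T_{m-1}]$ be the ideal of leading coefficients of $I$ with respect to $T_m$. Then $V(L)$ is the part at infinity of the closure of $V(I)$ in $\BA^{m-1}_D\times\mathbb P^1$. By \ref{delta}, $\delta_D(V(L))<m-1$. The claim follows by induction.

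Let $I$ be the kernel of the map $D[T_1,\dots,T_n]\to C_D$ given by $t$. The generic points of $V(I)$ are images of points of $\spec C_D$, so $\delta_D(V(I))<n$. Choose $G\in I$ as in the claim and $N>\deg G$.

For $j=2,\dots,n$ move $t_j$ along $t_1^{N^{j-1}}$. We get $t'\in\CU$ with $t'_1=t_1$ and $t'_j=t_j+\lambda_jt_1^{N^{j-1}}$ in $C_D$, for some units $\lambda_j$. The polynomial
\[G\bigl(T_1,\,T_2-\lambda_2T_1^N,\,\dots,\,T_n-\lambda_nT_1^{N^{n-1}}\bigr)\]
vanishes at $t'$. Its leading coefficient in $T_1$ is, up to sign, a monomial in the $\lambda_j$. This proves (1).

If $t$ is finite over $D$, then $t'$ is $1$-finite. Moving $t'_1$ along $\sum_{j>1}(t_j')^{N'}$ for large $N'$ gives (2), by Lemma \ref{exchange}.
\end{proof}

\section{Gluing along a principal divisor}

\begin{lem}\label{lift}
Let $t$ be a chart and $D$ a piece. Regard $C_D$ as an algebra over $P=D[T_2,\dots,T_n]$ by means of $t_2,\dots,t_n$, and suppose that it is quasi-finite. Let $u\in C_D$ and $\psi\in P[T]$ satisfy $\psi(u)=0$. Then there are $r\in R_1(t)$ and $\mu\in D^\times$ such that
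\[r=\mu\int_0^u\psi(T)\,dT\quad\text{in }C_D.\]
\end{lem}

\begin{proof}
Write $D=B'/\fa$ with $B'=\Sigma^{-1}B$. Put $A'=\Sigma^{-1}A$ and $J'=JA'$, so that $C_D=A'/(J'+\fa A')$. Extend $\partial=\partial_1$ to $A'$. Let $\fd$ be the ideal generated by the $\partial^kh$, for $h\in J'$ and $k\geq0$.

We first show that $\fd+\fa A'=A'$. Otherwise let $x$ be a prime containing this ideal. The Taylor homomorphism
\[A'\longrightarrow k(x)[[s]],\qquad a\longmapsto\sum_k(\partial^ka)(x)\,s^k/k!\]
kills $J'+\fa A'$. It sends the elements of $B'[t_2,\dots,t_n]$ to their values at $x$, and it sends $t_1$ to $t_1(x)+s$. So it induces a $k(x)$-algebra map $C_D\otimes_Pk(x)\to k(x)[[s]]$ whose image contains $s$. This is impossible, because the source is finite over $k(x)$.

Lift $u$ to $A'$ and the coefficients of $\psi$ to $B'[t_2,\dots,t_n]$. Let $\rho\in A'$ be the integral formed with these lifts. Then $\partial\rho=\psi(u)\,\partial u$ lies in $J'+\fa A'$. Choose $c\in\fd$ with $c\equiv1\pmod{\fa A'}$. The ideals $\fd$ and $\fa A'$ are comaximal and stable under $\partial$, and $J'\subset\fd$. Therefore
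\[\partial(c\rho)\in\fd\cap(J'+\fa A')=J'+\fa\fd .\]
By Lemma \ref{parts} and the $B'$-linearity of $\partial$, we have $\fa\fd\subset\partial(\fa A')+J'$. So there is $\sigma\in\fa A'$ with $\partial(c\rho-\sigma)\in J'$. The elements $c\rho-\sigma$ and $\rho$ have the same image in $C_D$. Clearing denominators by an element of $\Sigma$ gives $r$.
\end{proof}

Call a piece $D$ \emph{good} for $f$ if every set of charts that is flexible over $D$ contains a chart normalized over $D$.

\begin{prop}\label{glue}
Let $\CU$ be flexible over $D$ and let $b\in D$. Suppose that $\CU$ contains a chart normalized over $D_b$, and that $D/bD$ is good. Then $\CU$ contains a chart finite over $D$.
\end{prop}

\begin{proof}
After multiplying $b$ by a unit, we may assume that it comes from $B$.

\emph{Step 1. Some $t\in\CU$ is normalized over both $D_b$ and $D/bD$.}

Let $\CU'\subset\CU$ be the nonempty set of charts that are normalized over $D_b$. It suffices to show that $\CU'$ is flexible over $D/bD$. Take $t\in\CU'$ and $r\in R_i(t)$, and move $t_i$ along $r$ inside $\CU$. The new chart is still $i$-finite over $D_b$, because the other entries have not changed. Now move its $i$-th entry along $b\sum_{j\ne i}t_j^N$, with $N$ large. By Lemma \ref{exchange} the result lies in $\CU'$. The second move has no effect modulo $b$, so we have obtained the move required over $D/bD$.

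\emph{Step 2. An idempotent describes the missing points.}

Fix $t$ as in Step 1 and put $P=D[T_2,\dots,T_n]$. The $P$-algebra $C_D$ is finite after inverting $b$, and finite modulo $b$. So it is quasi-finite. By Zariski's Main Theorem \cite[Tag 00QB]{St}, there is a finite $P$-subalgebra $F\subset C_D$ such that $\spec C_D\to\spec F$ is an open immersion. Let $Z$ be the complement of its image.

The map $F_b\to(C_D)_b$ is finite and injective and defines an open immersion, so it is an isomorphism. Hence $Z\subset V(b)$, and we can choose $N\ge1$ with $b^{N-1}t_1\in F$.

Modulo $b^N$ the open immersion is finite, so its image is also closed. Thus $F/b^NF$ has an idempotent that equals $1$ on $Z$ and maps to $0$ in $C_D/b^NC_D$. Lift it to $e\in F$. Then
\[e=b^Nu\ \text{ with }u\in C_D,\qquad e^2-e=b^Nw\ \text{ with }w\in F .\]

\emph{Step 3. One move sends the missing points to infinity.}

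Choose an equation $\sum_{l=0}^mp_lw^{m-l}=0$ with $p_l\in P$ and $p_0=1$, and put
\[
\chi(T)=\sum_{l=0}^mp_l\,b^{Nl}(T^2-T)^{m-l},\qquad \rho=\int_0^u\chi(b^NT)\,dT\in C_D .
\]
We have $\chi(b^Nu)=\chi(e)=0$. By Lemma \ref{lift} and flexibility, $\CU$ contains a chart $(\theta,t_2,\dots,t_n)$ with $\theta=t_1+\lambda\rho$ in $C_D$, for some $\lambda\in D^\times$. In $C_D$ we have
\[b^N\theta=b\,(b^{N-1}t_1)+\lambda\int_0^e\chi(T)\,dT\ \in F.\]
At a point of $Z$ we have $b=0$ and $e=1$. There this element of $F$ takes the value $\lambda\int_0^1(T^2-T)^m\,dT$, which is not zero. On the other hand, a prime of $F[\theta]\subset C_D$ that contains $b$ also contains $b^N\theta$. So the image of $\spec F[\theta]\to\spec F$ does not meet $Z$.

This morphism therefore factors through $\spec C_D$, which gives an $F$-algebra map $C_D\to F[\theta]$. Its composite with the inclusion $F[\theta]\subset C_D$ is the identity, because an open immersion is a monomorphism. Hence $C_D=F[\theta]$, and this ring is finite over $P[\theta]$.
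\end{proof}

\section{Normalization and double points}

\begin{prop}\label{good}
Every piece $D$ with $\delta(D)<n$ is good.
\end{prop}

\begin{proof}
We use induction on $n$, for all $f$ at once. Let $\CU$ be flexible over $D$.

\emph{Case 1: $D=k$ is a field.} If $n=1$, then $C_k$ is finite over $k$ and every chart is normalized. Let $n\ge2$. By Lemma \ref{nagata}(1) there is $t\in\CU$ with $t_1$ integral over $k[t_2,\dots,t_n]$. Then $(t_2,\dots,t_n)\colon\spec C_k\to\BA^{n-1}_k$ is quasi-finite. So the fibers of $t_n\colon\spec C_k\to\BA^1_k$ have dimension at most $n-2$.

The function $t_n$ defines a smooth morphism $f'\colon\FX\to\BA^1_\FY$ of relative dimension $n-1$. The ring $k[T]$ is a piece of its base, and $C\otimes_{B_0[T]}k[T]=C_k$. The set
\[\CU'=\{(t'_1,\dots,t'_{n-1}):(t'_1,\dots,t'_{n-1},t_n)\in\CU\}\]
consists of charts of $f'$ and is flexible over $k[T]$. By the bound on the fibers and the induction hypothesis, $k(T)$ and all the rings $k[T]/(b)$ with $b\ne0$ are good for $f'$.

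So $\CU'$ contains a chart normalized over $k(T)$, hence over $k[T]_b$ for some $b\ne0$. By Proposition \ref{glue}, $\CU'$ contains a chart finite over $k[T]$. This means that $\CU$ contains a chart finite over $k$. Lemma \ref{nagata}(2) finishes this case.

\emph{Case 2: $D$ is arbitrary.} The zero ring is good, and $\delta(D/\fa)\le\delta(D)$ for every ideal $\fa$. By noetherian induction we may assume that $D\neq0$ and that $D/bD$ is good for all $b\ne0$.

Let $\fp$ be a minimal prime of $D$. By Case 1, $\CU$ contains a chart normalized over $k(\fp)$. As $\fp D_\fp$ is nilpotent, this chart is normalized over $D_\fp$, hence over $D_b$ for some $b\notin\fp$. Apply Proposition \ref{glue} and then Lemma \ref{nagata}(2).
\end{proof}

\begin{prop}\label{finite}
If $f$ has a chart, $d<n$ and $\delta\le n$, then $f$ has a chart that is finite over $B_0$.
\end{prop}

\begin{proof}
By \ref{delta}, the points $x\in X_0$ with $\delta_{B_0}(x)=n$ are generic points, so there are finitely many. If there are none, Proposition \ref{good} applies to $B_0$.

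Otherwise let $\fp_1,\dots,\fp_s$ be their images in $Y_0$. None of these primes is maximal, because $d<n$. Put $\Sigma=B_0\setminus\bigcup_j\fp_j$ and $D=\Sigma^{-1}B_0$. Every chain of primes of $D$ can be extended upwards in $B_0$, so $\delta(D)<n$. By Proposition \ref{good} some chart is normalized over $D$, hence over $(B_0)_b$ for some $b\in\Sigma$.

No $\fp_j$ contains $b$, so $\delta(B_0/bB_0)<n$ and $B_0/bB_0$ is good. Apply Proposition \ref{glue} to the set of all charts.
\end{proof}

The \emph{double locus} of a chart is the complement of the diagonal in $X_0\times_{\BA^n_{Y_0}}X_0$.

\begin{prop}\label{double}
If $f$ has a chart and $\delta<n$, then $f$ has a chart, finite over $B_0$, whose double locus $W$ satisfies $\delta_{B_0}(W)\le\delta_2-n$.
\end{prop}

\begin{proof}
For a chart $t$ let $W_i\subset X_0\times_{Y_0}X_0$ be the locus, off the diagonal, where the two pullbacks of each of $t_1,\dots,t_i$ agree. We construct, for $i=0,\dots,n$, a chart normalized over $B_0$ with $\delta_{B_0}(W_i)\le\delta_2-i$. For $i=0$ use Proposition \ref{good}. Suppose that $t$ works for $i-1$.

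A generic point of $W_{i-1}$ gives two different $B_0$-algebra maps $x,x'\colon C\to L$, with $L$ an algebraically closed field. We claim that some $r\in R_i(t)$ has $r(x)\ne r(x')$. This is clear if some $t_j$ with $j\ne i$ separates $x$ and $x'$.

Otherwise choose $c\in A$ with $c(x)\ne c(x')$, and a monic polynomial $\chi$ over $B[t_j:j\ne i]$ with $\chi(c)\in J$. The maps $x$ and $x'$ send $\chi$ to the same polynomial $\overline\chi\in L[T]$. The elements $\int_0^cT^l\chi(T)\,dT$, for $l\ge0$, lie in $R_i(t)$. If none of them separated $x$ and $x'$, then every $Q\in L[T]$ with $\overline\chi\mid Q'$ would satisfy $Q(c(x))=Q(c(x'))$. But by the Chinese remainder theorem there is a polynomial that equals $1$ to high order at $c(x)$ and vanishes to high order at the other roots of $\overline\chi$, among them $c(x')$. This proves the claim.

A $\QQ$-vector space is not a finite union of proper affine subspaces. So there is $r\in R_i(t)$ such that $t_i+r$ separates the pairs given by all the generic points of $W_{i-1}$. Replace $t_i$ by $t_i+r+\lambda\sum_{j\ne i}t_j^N$, with $N$ large and $\lambda\in\QQ^\times$. The new chart is normalized by Lemma \ref{exchange}. For all but finitely many $\lambda$, its $i$-th entry still separates these pairs. Then $W_i$ contains no generic point of $W_{i-1}$, and \ref{delta} gives the bound.
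\end{proof}

\chapter{Global structure theorems}

We collect the preceding results, apply them to ordinary schemes, and examine the hypotheses. The ring $B$ is no longer assumed to contain $\QQ$.

\section{The factorization}

\begin{thm}\label{main}
Let $f\colon\FX\to\FY$ be a smooth morphism of relative dimension $n$ between nonempty affine noetherian formal schemes. Then $f$ is a completion followed by an adic smooth morphism.

Suppose moreover that $\FY$ lies over $\QQ$ and that $d<n$.
\begin{enumerate}
\item The module $\om_{\FX/\FY}$ is free if and only if $f$ factors as
\[\FX\xto{\ \kappa\ }\FX'\xto{\ h\ }\BA^n_\FY\xto{\ p\ }\FY\]
with $\kappa$ a completion, $h$ adic \'etale and $p$ the projection.
\item If $\om_{\FX/\FY}$ is free and $\delta\le n$, there is such a factorization with $h\circ\kappa$ pseudo finite.
\item If $\om_{\FX/\FY}$ is free and $\delta_2<n$, then $\FX$ is $\FY$-isomorphic to the completion of $\BA^n_\FY$ along a closed subscheme.
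\end{enumerate}
\end{thm}

\begin{proof}
The first assertion is Proposition \ref{model}.

A factorization as in (1) gives a chart, so $\om_{\FX/\FY}$ is free. Conversely, if this module is free, Proposition \ref{charts} gives a chart. Every chart defines an \'etale morphism $g\colon\FX\to\BA^n_\FY$. By Proposition \ref{model}, applied to $g$ in relative dimension $0$, we can write $g=h\circ\kappa$ with $h$ adic \'etale. This proves (1). Choosing the chart by Proposition \ref{finite} proves (2).

In (3) we have $\delta\le\delta_2<n$. Proposition \ref{double} gives a finite chart with empty double locus. The map $X_0\to\BA^n_{Y_0}$ is unramified, so its diagonal is a surjective open immersion. The map is thus a finite monomorphism, that is, a closed immersion. By \ref{facts}(3), $g$ is a completion.
\end{proof}

\begin{cor}\label{ordinary}
Let $X$ be an affine scheme of finite type and dimension $d$ over a field $k$ of characteristic zero, and let $n>d$. The following conditions are equivalent:
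\begin{enumerate}
\item $\Omega^1_{X/k}$ is generated by $n$ elements.
\item There is a finite unramified morphism $X\to\BA^n_k$.
\item There is such a morphism whose double locus has dimension at most $2d-n$.
\end{enumerate}
If $n>2d$, they hold if and only if there is a closed immersion $X\to\BA^n_k$.
\end{cor}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1). Assume (1). Apply Lemma \ref{thick} with $E$ free of rank $n$, and complete $\spec S$ along $X$. We get a smooth affine formal scheme over $k$ with $X_0=X$, whose module of differentials is free of rank $n$. Here $\delta=d$ and $\delta_2=2d$. Propositions \ref{charts} and \ref{double} give (3). If $n>2d$ the double locus is empty, and the map is a closed immersion as above.
\end{proof}

\begin{cor}
Let $X$ be a smooth connected affine variety of dimension $d$ over a field of characteristic zero, with stably trivial tangent bundle. There is a finite unramified birational morphism from $X$ onto a hypersurface of $\BA^{d+1}$.
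\end{cor}

\begin{proof}
By Bass's cancellation theorem, a stably free module of rank greater than $d$ on $X$ is free. So $\Omega^1_X\oplus\CO_X$ is free, and Corollary \ref{ordinary} applies with $n=d+1$. The double locus has dimension less than $d$, so the map is birational onto its image.
\end{proof}

\section{The role of the hypotheses}

In each example the module of differentials is free. We write $\BD^n_X$ for the formal disc of dimension $n$ over a scheme $X$.

\begin{ex}[Affineness and the condition $d<n$]
Let $E$ be a complex elliptic curve. The formal scheme $\BD^1_E$ has no \'etale map to $\BA^2$, since functions on $E$ are constant.

On the affine variety $X=(E\setminus\{0\})^n$ all units are constant. If $t$ were a chart of $X$ over $\mathbb C$, then $dt_1\wedge\dots\wedge dt_n$ would be a nonzero constant multiple of the invariant $n$-form. That form has a nonzero period, so it is not exact.
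\end{ex}

\begin{ex}[Positive characteristic]
Let $k$ be a field of characteristic $p$, let $n\ge2$, and let $q\ge np$ be a power of $p$. Let $X\subset\BA^n_k$ be the reduced union of the lines joining the origin to the points of $\mathbb F_q^{n-1}\times\{1\}$; it is defined over $\mathbb F_p$. Its ideal is homogeneous and has no nonzero element of degree less than $q$. So $X$ contains $Z=\spec k[z]/(z_1^p,\dots,z_n^p)$.

Put $u=1+(z_1\cdots z_n)^{p-1}$. The forms $u\,dz_1,dz_2,\dots,dz_n$ generate $\Omega^1_{X/k}$, because $u$ is a unit at the origin and $dz_n$ is a generator elsewhere. By Lemma \ref{thick} they are the images of a basis of $\om_{\FX/k}$, for a smooth affine $\FX$ with $X_0=X$.

All units of $X$ are constant. A chart of $\FX$ would therefore make $u\,dz_1\wedge\dots\wedge dz_n$ exact on $X$, hence on $Z$. But in an exact $n$-form on $Z$ the coefficient of $(z_1\cdots z_n)^{p-1}$ is zero. So $\FX$ has no chart, although $d=1<n$.
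\end{ex}

\begin{ex}[The bound on $\delta_2$]
Let $n\geq1$, let $X$ be the sphere $z_0^2+\dots+z_n^2=1$ over $\mathbb R$, and put $Y=X/\{\pm1\}$. The morphism $\BD^n_X\to Y$ is smooth of relative dimension $n$, with $d=0$ and $\delta_2=n$. By the Borsuk--Ulam theorem, every morphism $X\to\BA^n_{\mathbb R}$ identifies two antipodal real points. So $X$ has no closed immersion into $\BA^n_Y$ over $Y$, and the conclusion of Theorem \ref{main}(3) fails.
\end{ex}

\begin{ex}[The bound on $\delta$]
Let $Y$ be the affine cone over a smooth complex plane cubic $E$, with a flex as origin. Let $L\subset Y$ be the line over a point $x\in E$ of infinite order. Then $X=Y\setminus L$ is affine, being a $\mathbb G_m$-torsor over $E\setminus\{x\}$. For the morphism $\BD^1_X\to Y$ we have $n=1$, $d=0$ and $\delta=2$.

Suppose that there is a finite $Y$-morphism $X\to\BA^1_Y$. Its image is a prime divisor that avoids the singular locus, so it is a Cartier divisor. It is principal, because $\operatorname{Pic}\BA^1_Y=\operatorname{Pic}Y=0$. Its equation has the form $\alpha T-\beta$, and the fibers show that the zero set of $\alpha$ is $L$. Thus $L$ has finite order in $\operatorname{Cl}Y=\operatorname{Pic}E/\mathbb Z\,\CO_E(1)$, contrary to the choice of $x$. So the conclusion of Theorem \ref{main}(2) fails.
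\end{ex}

\begin{question}
For $n\ge2$, can the condition $\delta\le n$ in Theorem \ref{main}(2) be weakened? The question arises only for bases of topological dimension at least two.
\end{question}

\backmatter
\end{document}
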